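\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal O}
\newcommand{\calN}{\mathcal N}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ShHom}{\underline{\operatorname{Hom}}}
\newcommand{\ShEnd}{\underline{\operatorname{End}}}
\newcommand{\ShExt}{\underline{\operatorname{Ext}}}

\begin{document}

\title[Generalized line bundles as extensions]{Generalized line bundles on a ribbon as extensions: a short proof of the Chen--Kass theorems}
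\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kass compactified the moduli space of line bundles on a ribbon by semi-stable sheaves, and found the points, the irreducible and connected components, and the smooth locus of the compactification. We give a short proof of all four results, in any characteristic. We view the sheaves as extensions of line bundles on the reduced curve and compute how the unipotent part of the Picard group moves the extension class. The components then come from dimension counts, and connectedness from Borel's fixed point theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives a short proof of the theorems of Chen and Kass (\cite{CK}) on sheaves on a ribbon, that is, on a double structure $X$ on a non-singular curve $C$. Bayer, Eisenbud and Green (\cite{BE}, \cite{EG}) used ribbons as degenerations of non-singular curves, and they met generalized line bundles as the limits of line bundles. Eisenbud and Green asked for a compact moduli space of these sheaves. Chen and Kass responded by describing the Simpson moduli space $\M := \M(\calO_X,P_d)$ of semi-stable sheaves with Hilbert polynomial $P_d(t) := \deg_X(H)\,t+d+1-g$. Here $H$ is a polarization and $g$ is the genus of $X$.

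Let $\bar g$ be the genus of $C$ and $\calN$ the nilradical of $\calO_X$, and put
\[
\delta := -\deg \calN = g+1-2\bar g, \qquad e := d-\delta .
\]
The first theorem identifies the points of $\M$.

\begin{theoremalpha}\label{A}
The semi-stable (resp.\ stable) sheaves on $X$ with Hilbert polynomial $P_d$ are precisely
\begin{itemize}
\item the generalized line bundles of degree $d$ and index $b\le\delta$ (resp.\ $b<\delta$);
\item the semi-stable (resp.\ stable) vector bundles of rank $2$ and degree $e$ on $C$.
\end{itemize}
\end{theoremalpha}

The second lists the irreducible components.

\begin{theoremalpha}\label{B}
Suppose that $X$ carries a stable generalized line bundle of degree $d$. The irreducible components of $\M$ whose general point is a generalized line bundle have dimension $g$, and their number is
\[
n=\begin{cases}
\lfloor (g+2)/2\rfloor-\bar g & \text{for $d$ even,}\\
\lfloor (g+1)/2\rfloor-\bar g & \text{for $d$ odd.}
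\end{cases}
\]
If $g\ge 4\bar g-2$, and in particular if $\bar g\le 1$, there is no other component. If $g\le 4\bar g-3$, there is exactly one other component. It has dimension $4\bar g-3$, and its general point is a stable bundle of rank $2$ on $C$.
\end{theoremalpha}

This is sharper than the statement in \cite{CK}, where the existence of the extra component is left open for $\bar g\ge2$ and $g\ge 4\bar g-2$. That case is a theorem of Savarese (\cite{Sav}), and our argument covers it along with the case $\bar g\le 1$. The last two theorems concern connectedness and smoothness.

\begin{theoremalpha}\label{C}
The space $\M$ is connected for every ribbon $X$ and every $d$.
\end{theoremalpha}

\begin{theoremalpha}\label{D}
Suppose that $\bar g\ge 2$ and $g\ge 4\bar g-2$. Then the smooth points of $\M$ are exactly the line bundles on $X$.
\end{theoremalpha}

The proofs rest on one observation. A generalized line bundle is canonically an extension of two line bundles on $C$, and the vector group $G=\ker(\Pic X\to\Pic C)$ acts on its extension class by translation. The stabilizers of this action can be read off. They give the dimension of the locus of each index, and they show that the fixed locus of $G$ in $\M$ is irreducible. By Borel's theorem every component of $\M$ meets the fixed locus, so $\M$ is connected.

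We now compare this with earlier work. Chen and Kass start from the Eisenbud--Green classification of generalized line bundles by blow-ups of $X$. They stratify by local indices and link the strata by two explicit deformations of ideals. To reach the bundles on $C$ they separate the parities of $e$, and in the odd case they blow up to a ribbon with $\delta=1$ and use that its Jacobian is not proper. Their tangent spaces come from a periodic resolution and a change of rings spectral sequence. Savarese uses the Segre--Nagata bound, results on families of maximal subbundles, and the ampleness of the theta divisor. Savarese and Viviani (\cite{SV}) obtain components and tangent spaces for sheaves of any generic length, from a stratification of the moduli stack. None of these steps is needed below. For Theorem~\ref{A} our stability test is that of \cite{CK}, and the saving is only that no classification or case analysis of quotients is required. The larger savings are in Theorems~\ref{B} and~\ref{C}.

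Several ingredients are borrowed. The canonical extension appears in \cite{EG}, \cite{DEL} and \cite{Dr06}. Sequence~\eqref{ext} is due to Dr\'ezet (\cite[\S3.4]{Dr09}), and Lemma~\ref{line} is one direction of his deformation criterion (\cite[Thm.~7.2.3]{Dr06}); we reprove both. The parametrization in Proposition~\ref{strata} was stated without proof by Donagi, Ein and Lazarsfeld for $\calN=K_C^{-1}$ (\cite[\S3]{DEL}), and \cite{CK} uses it one stratum at a time. The use of nilpotent twisted endomorphisms and the determinant map in Proposition~\ref{absorb} comes from the theory of very stable bundles (\cite{Lau}, \cite{PP}). The action of the affine part of a Picard group is a familiar tool for the Hitchin fibration (\cite{Ngo}). We know of no earlier proof of Theorem~\ref{C} by fixed points, although the non-properness argument of \cite{CK} is a forerunner.

Section~\ref{S2} studies extensions and the action of $G$. Section~\ref{S3} proves Theorem~\ref{A}, and Section~\ref{S4} proves Theorems~\ref{B}, \ref{C} and~\ref{D}.

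\section*{Conventions}

\begin{convention}
We work over an algebraically closed field $k$ of any characteristic. Points of moduli spaces are closed points, and the empty space counts as connected.
\end{convention}

\begin{convention}
A \textbf{ribbon} is an irreducible projective $k$-scheme $X$ such that $C:=X_{\mathrm{red}}$ is a non-singular curve, $\calN^2=0$, and $\calN$ is a line bundle on $C$. Its \textbf{genus} is $g:=1-\chi(\calO_X)$, and $\eta$ denotes its generic point.
\end{convention}

\begin{convention}
Sheaves are coherent, and sheaves on $C$ are also regarded as sheaves on $X$. The \textbf{degree} on $X$ is $\deg_X F:=\chi(F)-\chi(\calO_X)$, while $\deg$ is the usual degree on $C$. We write $r(F)$ for the length of $F_\eta$.
\end{convention}

\begin{convention}
A sheaf is \textbf{pure} if it has no non-zero subsheaf of finite support, and a subsheaf is \textbf{saturated} if the quotient is pure. A \textbf{generalized line bundle} is a pure sheaf $F$ with $F_\eta\cong\calO_{X,\eta}$. Its \textbf{index} $b(F)$ is the length of $\ShEnd(F)/\calO_X$. This is the index of \cite{CK}: if $F$ is the direct image of a line bundle under a blow-up $f\colon X'\to X$, then $\ShEnd(F)=f_*\calO_{X'}$, so $b(F)=g(X)-g(X')$.
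\end{convention}

\section{Extensions on a Ribbon}\label{S2}
Let $A$ and $B$ be vector bundles on $C$, and let
\[
0\to A\to F\to B\to 0
\]
be an extension of $\calO_X$-modules. Multiplication by $\calN$ sends $F$ into $A$ and kills $A$. It therefore defines a \textbf{multiplication map} $\varphi_F\colon \calN\otimes B\to A$, which we also view as a map $\calN\to\ShHom(B,A)$. This map vanishes exactly when $F$ is a sheaf on $C$.

\begin{lemma}\label{structure}
A pure sheaf $F$ with $r(F)=2$ is either a rank $2$ bundle on $C$ or a generalized line bundle. In the second case $F$ has a unique saturated subsheaf $A$ with $r(A)=1$. Both $A$ and $B:=F/A$ are line bundles on $C$, and $\varphi_F$ identifies $A$ with $\calN\otimes B(D)$ for an effective divisor $D$ on $C$. Moreover,
\begin{equation}\label{numerics}
b(F)=\deg D=\delta+\deg A-\deg B,\qquad \deg_X F=2\deg B+b(F).
\end{equation}
\end{lemma}

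\begin{proof}
A pure sheaf embeds in its generic stalk. Hence it is a bundle on $C$ if $\calN_\eta$ kills that stalk, and its saturated subsheaves correspond bijectively to the submodules of that stalk. The only ideals of $\calO_{X,\eta}$ are $0$, $\calN_\eta$ and $(1)$. So if $F$ is not a bundle on $C$, an element of $F_\eta$ not killed by $\calN_\eta$ generates a free submodule, which is all of $F_\eta$ by length. Then $\calN_\eta F_\eta$ is the only submodule of length $1$. This gives $A$ and $B$, and $D$ is the divisor of zeros of $\varphi_F\neq0$.

Local endomorphisms of $F$ preserve $A$. One that induces zero on $B$ is a map $F\to A$. Such a map kills $\calN F$, hence also its saturation $A$. We obtain an exact sequence
\[
0\to\ShHom(B,A)\to\ShEnd(F)\to\calO_C\to0 .
\]
Comparison with $0\to\calN\to\calO_X\to\calO_C\to 0$ gives $\ShEnd(F)/\calO_X\cong\calN(D)/\calN$, so $b(F)=\deg D$. The rest of \eqref{numerics} follows from $A\cong\calN\otimes B(D)$ and $\deg_XF=\deg A+\deg B+\delta$.
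\end{proof}

We call $(B,D)$ the \textbf{invariants} of $F$. For example, let $D$ be an effective divisor on $C$ and $I_D$ its ideal in $\calO_X$. Then $I_D$ is an extension of $\calO_C(-D)$ by $\calN$. So for a line bundle $L$ on $X$, the invariants of $I_D\otimes L$ are $(L|_C(-D),D)$.

Let $G$ be the vector group $H^1(C,\calN)$. If $u\in G$ is represented by a cocycle $(u_{ij})$, let $L_u$ be the line bundle on $X$ with transition functions $1+u_{ij}$. Choosing the cocycle linearly in $u$ makes the $L_u$ into a line bundle on $X\times G$. We recall the standard description of the Picard scheme.

\begin{fact}[{\cite[Ch.~8 and \S9.2]{BLR}}]\label{pic}
The map $u\mapsto L_u$ and restriction to $C$ give an exact sequence $0\to G\to\Pic X\to\Pic C\to0$. Suppose $\delta>0$, so that $H^0(\calO_X)=k$. Then the line bundles $L$ on $X$ with $\deg L|_C=m$ form an irreducible variety $J_m$ of dimension $h^1(\calO_X)=g$, and there is a universal line bundle on $X\times J_m$.
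\end{fact}

\begin{lemma}\label{key}
For vector bundles $A$ and $B$ on $C$ there is an exact sequence
\begin{equation}\label{ext}
0\to H^1(\ShHom(B,A))\to\Ext^1_X(B,A)\xrightarrow{\ \varphi\ }\Hom(\calN\otimes B,A)\to0 .
\end{equation}
If $F$ is an extension of $B$ by $A$ and $u\in G$, then $F\otimes L_u$ is an extension of $B$ by $A$ with class
\begin{equation}\label{twist}
[F\otimes L_u]=[F]+(\varphi_F)_*u .
\end{equation}
\end{lemma}

\begin{proof}
Applying $\ShHom(-,A)$ to $0\to\calN\to\calO_X\to\calO_C\to0$ shows that pushout is an isomorphism $\ShHom(\calN,A)\to\ShExt^1_X(\calO_C,A)$. Its inverse is $\varphi$. Since $B$ is locally free on $C$, it follows that $\varphi\colon\ShExt^1_X(B,A)\to\ShHom(\calN\otimes B,A)$ is an isomorphism. Thus \eqref{ext} is the local-to-global sequence for $\Ext^1$, which is exact on the right because $H^2$ vanishes on a curve.

In that sequence, adding the class of a cocycle $(h_{ij})$ to $[F]$ means regluing $F$ by the automorphisms $1+h_{ij}$, where $h_{ij}$ acts as $F\to B\to A\to F$. Tensoring with $L_u$ reglues $F$ by $1+u_{ij}$, and $u_{ij}$ acts on $F$ as $\varphi_F(u_{ij})$. This is \eqref{twist}.
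\end{proof}

\begin{proposition}\label{orbit}
Let $F$ be a generalized line bundle with invariants $(B,D)$. The natural map $\rho_D\colon G=H^1(\calN)\to H^1(\calN(D))$ is surjective, and:
\begin{enumerate}
\item $F\cong I_D\otimes L$ for some line bundle $L$ on $X$;
\item a line bundle $L$ satisfies $F\otimes L\cong F$ if and only if $L\cong L_u$ with $u\in\ker\rho_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Surjectivity holds because $\calN(D)/\calN$ has finite support. Note that $\rho_D=(\varphi_F)_*$ under the identification $A=\calN\otimes B(D)$.

For (1), choose $L$ with $L|_C\cong B(D)$. Then $F$ and $I_D\otimes L$ are extensions of $B$ by $\calN\otimes B(D)$ with the same multiplication map. By \eqref{ext} their classes differ by an element of $H^1(\calN(D))$. By \eqref{twist} we can remove the difference by replacing $L$ with a suitable $L\otimes L_u$.

For (2), an isomorphism $F\otimes L\cong F$ gives $B\otimes L|_C\cong B$, so $L\cong L_u$ for some $u$. Any isomorphism $F\otimes L_u\to F$ preserves $A$ and acts on $A$ and $B$ by scalars. These scalars are equal, since the isomorphism commutes with $\varphi_F\ne0$. After rescaling it is an isomorphism of extensions, and by \eqref{twist} one exists exactly when $\rho_D(u)=0$.
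\end{proof}

\section{Stability on a Ribbon}\label{S3}
This section uses only Lemma~\ref{structure}. Riemann--Roch on $C$, applied to $\calN F$ and $F/\calN F$, gives
\[
\chi(F\otimes H^{t})=r(F)\deg(H|_C)\,t+\chi(F)
\]
for every sheaf $F$ on $X$. So $F$ has Hilbert polynomial $P_d$ exactly when $r(F)=2$ and $\deg_XF=d$. Also, $F$ is \textbf{semi-stable} exactly when it is pure and $\chi(F')/r(F')\le\chi(F)/r(F)$ for all $0\ne F'\subsetneq F$, and \textbf{stable} when these inequalities are strict. Saturating a non-saturated $F'$ keeps $r$ and raises $\chi$, so only saturated subsheaves need to be tested.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $F$ be pure with $r(F)=2$. If $F$ is a bundle on $C$, it has the same subsheaves on $X$ as on $C$, so the two notions of (semi-)stability agree. In this case $\deg_XF=\deg F+\delta$, which equals $d$ when $\deg F=e$.

Otherwise $F$ is a generalized line bundle, and the only subsheaf to test is the sheaf $A$ of Lemma~\ref{structure}. Thus $F$ is semi-stable (resp.\ stable) if and only if $\deg A\le\deg B$ (resp.\ $\deg A<\deg B$). By \eqref{numerics} this says $b(F)\le\delta$ (resp.\ $b(F)<\delta$).
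\end{proof}

Two semi-stable sheaves are \textbf{Gr-equivalent} if they have the same Jordan--H\"older factors. The proof shows that a generalized line bundle of index $\delta$ is Gr-equivalent to the bundle $A\oplus B$ on $C$.

\section{The Moduli Space of Sheaves on a Ribbon}\label{S4}
We use two standard results on moduli spaces, both of which are also inputs to \cite{CK}.

\begin{fact}[{\cite[Thm.~1.21]{Sim}, \cite[Thm.~0.2]{Lan}, \cite[Cor.~4.5.2]{HL}}]\label{simpson}
The functor of flat families of semi-stable sheaves with Hilbert polynomial $P_d$ is corepresented by a projective scheme $\M$, compatibly with flat base change. The points of $\M$ are the Gr-equivalence classes, and the tangent space at a stable sheaf $F$ is $\Ext^1_X(F,F)$.
\end{fact}

\begin{fact}[{\cite[Ch.~8]{LP}, \cite[Ch.~5]{New}}]\label{bundles}
The projective moduli space $\M_C(2,e)$ of semi-stable bundles of rank $2$ and degree $e$ on $C$ is irreducible or empty. It is empty if $\bar g=0$ and $e$ is odd. If $\bar g\ge2$, it has dimension $4\bar g-3$ and its stable points are dense.
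\end{fact}

Irreducibility holds in every genus and characteristic for the usual reason. After a fixed twist, all these bundles are extensions of a line bundle of positive degree by $\calO_C$, and such extensions form a vector bundle over a Picard variety.

\subsection{Global Geometry}
\begin{definition}
Let $V\subset\M$ be the image of $\M_C(2,e)$. Call an integer $b$ \textbf{admissible} if $0\le b<\delta$ and $b\equiv d \pmod 2$. For such $b$, let $Z_b\subset\M$ be the set of generalized line bundles of index $b$.
\end{definition}

The morphism $\M_C(2,e)\to\M$ is injective, because Jordan--H\"older factors on $C$ and on $X$ agree. So $V$ is a closed subset with the properties listed in Fact~\ref{bundles}. By Section~\ref{S3} and \eqref{numerics}, there is a decomposition of sets
\begin{equation}\label{decomp}
\M=V\sqcup\bigsqcup_{b\text{ admissible}}Z_b .
\end{equation}

\begin{proposition}\label{strata}
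For admissible $b$, the set $Z_b$ is constructible and irreducible of dimension $g$. The sheaves with reduced divisor $D$ are dense in it.
\end{proposition}

\begin{proof}
The universal divisor over the symmetric power $C^{(b)}$ is flat, so the ideals $I_D$ form a flat family. By Theorem~\ref{A} we get a morphism
\[
C^{(b)}\times J_{(d+b)/2}\to\M,\qquad (D,L)\mapsto I_D\otimes L ,
\]
whose source is irreducible of dimension $b+g$. By Proposition~\ref{orbit} its image is $Z_b$. The sheaf $I_D\otimes L$ determines $D$, so by the same proposition each non-empty fiber is a coset of some $\ker\rho_D$. Both $\calN$ and $\calN(D)$ have negative degree, so $\dim\ker\rho_D=h^1(\calN)-h^1(\calN(D))=b$. Hence $\dim Z_b=g$. The last claim holds because reduced divisors are dense in $C^{(b)}$.
\end{proof}

We next decide when $V$ lies in the closed set $Z:=\bigcup_b\bar Z_b$.

\begin{lemma}\label{line}
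Let $E$ be a semi-stable bundle of rank $2$ and degree $e$ on $C$. Suppose it has a line subbundle $A$, with quotient $B$, such that $\deg A<\deg B$ and $\Hom(\calN\otimes B,A)\neq0$. Then $E$ lies in $Z$.
\end{lemma}

\begin{proof}
By \eqref{ext} there is a class $\xi\in\Ext^1_X(B,A)$ with $\varphi(\xi)\ne0$. The class $[E]+t\xi$ defines an extension on $X\times\mathbb A^1$, flat over $\mathbb A^1$, whose fiber at $t=0$ is $E$. The other fibers have non-zero multiplication map, so they are generalized line bundles. They are stable because $\deg A<\deg B$.
\end{proof}

\begin{proposition}\label{absorb}
If an admissible integer exists and $\delta>2\bar g-2$, then $V\subset Z$.
\end{proposition}

\begin{proof}
Let $E\in V$ be stable, and let $\ShEnd_0(E)$ be its bundle of trace-free endomorphisms, which has rank $3$ and degree $0$. The determinant
\[
\det\colon H^0(\ShEnd_0(E)\otimes\calN^{-1})\to H^0(\calN^{-2})
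\]
is given by quadratic forms. Its source has dimension at least $3(\delta+1-\bar g)$. Since $2\delta>\delta>2\bar g-2$, its target has dimension $2\delta+1-\bar g$. The difference is at least $\delta+2-2\bar g>0$, so $\det\theta=0$ for some $\theta\ne0$. By Cayley--Hamilton, $\theta^2=0$. Hence $A:=\ker\theta$ is a line subbundle, and $\theta$ induces a non-zero map $E/A\to A\otimes\calN^{-1}$. As $E$ is stable, Lemma~\ref{line} gives $E\in Z$. For $\bar g\ge2$ the stable points are dense in $V$, and we are done.

For $\bar g\le1$ it remains to treat $E=L_1\oplus L_2$ with $\deg L_j=e/2$. Here $e$ is even, so admissible integers have the parity of $\delta$, and thus $\delta\ge2$. Pick an effective divisor $D$ of degree $\delta-2$ and a square root $A$ of $L_1\otimes L_2\otimes\calN(D)$. Then $\deg A=e/2-1$, so $L_j\cong A(p_j)$ for points $p_j\in C$. We may assume $p_1\ne p_2$: for $\bar g=0$ the points are arbitrary, and for $\bar g=1$ it suffices to treat the dense set of pairs with $L_1\not\cong L_2$. Then $A$ is a subbundle of $E$, and $\ShHom(\calN\otimes E/A,A)\cong\calO_C(D)$. Lemma~\ref{line} applies again.
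\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The admissible integers are those of the parity of $d$ in $[0,g-2\bar g]$. By hypothesis there is at least one, and their number is $n$. Disjoint constructible sets cannot be dense in the same variety. So the $\bar Z_b$ are distinct irreducible closed sets of the same dimension $g$, and none of them lies in $V$. By \eqref{decomp} they are components of $\M$, and the only possible further component is $V$.

If $g\ge4\bar g-2$, that is, $\delta>2\bar g-2$, then $V$ is not a component by Proposition~\ref{absorb}. As $\delta\ge1$, this includes the case $\bar g\le1$. If $g\le4\bar g-3$, then $\bar g\ge2$ and $\dim V=4\bar g-3\ge g$. But $V\cap\bar Z_b$ is a proper closed subset of $\bar Z_b$, so it has dimension less than $g$. Hence $V$ lies in no $\bar Z_b$ and is a component.
\end{proof}

When there is no stable generalized line bundle of degree $d$, \eqref{decomp} gives $\M=V$. In the 2011 version of \cite{CK} the hypothesis of Theorem~\ref{B} is paraphrased as $g\ge2\bar g$. The two conditions agree except when $g=2\bar g$ and $d$ is odd. In that case $n=0$ and $\M=V\neq\emptyset$, so the conclusion of the theorem holds for $\bar g\ge2$ but not for $\bar g\le1$.

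\begin{proof}[Proof of Theorem~\ref{C}]
Tensoring with $L_u$ preserves Hilbert polynomials, hence semi-stability. By Fact~\ref{simpson} it defines an algebraic action of $G$ on $\M$. We compute the fixed locus.

Every point of $V$ is fixed, because $L_u|_C$ is trivial. By Proposition~\ref{orbit}, a point of $Z_b$ is fixed exactly when
\[
h^1(\calN(D))=(\delta-b-1)+\bar g
\]
vanishes, that is, when $\bar g=0$ and $b=\delta-1$. In that case $e\equiv b-\delta$ is odd, so $V$ is empty. The fixed locus is therefore either $V$ or $Z_{\delta-1}$, and in both cases it is connected.

Borel's theorem (\cite[Thm.~10.4]{Bor}) states that a connected solvable linear algebraic group acting on a non-empty complete variety has a fixed point. Each irreducible component of $\M$ is projective, and is preserved by the connected group $G$. So each component meets the connected fixed locus, and $\M$ is connected.
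\end{proof}

\subsection{Local Geometry}
The singular locus is closed. To show that a set consists of singular points, we therefore need only a lower bound for the tangent space at its general point.

\begin{proof}[Proof of Theorem~\ref{D}]
Here $\delta\ge2\bar g-1\ge3$, so there is an admissible integer. By Theorem~\ref{B}, $\M$ has pure dimension $g$. A stable sheaf $F$ is thus a smooth point if and only if $\dim\Ext^1_X(F,F)=g$. Line bundles are stable and satisfy this condition, since for them $\Ext^1_X(F,F)=H^1(\calO_X)$. By Proposition~\ref{orbit}(1), every generalized line bundle of index $0$ is a line bundle. It remains to show that $\M$ is singular at the general point of $V$, and of $Z_b$ for $b>0$.

A general point of $V$ is a stable bundle $E$. Sequence~\eqref{ext} with $A=B=E$ and Riemann--Roch give
\begin{align*}
\dim\Ext^1_X(E,E)&=h^1(\ShEnd(E))+h^0(\ShEnd(E)\otimes\calN^{-1})\\
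&\ge(4\bar g-3)+4(\delta+1-\bar g)=4\delta+1 .
\end{align*}
This exceeds $g$, because $g=\delta+2\bar g-1\le2\delta$.

A general point of $Z_b$ is $F=I_D\otimes L$ with $D$ reduced. At each of the $b$ points $p$ of $D$, the stalk of $F$ is isomorphic to the maximal ideal $\mathfrak m$ of $R:=\calO_{X,p}$. Since $R$ is one-dimensional and not regular, $\dim\mathfrak m/\mathfrak m^2\ge2$. No map $\mathfrak m\to R$ is surjective: its kernel would vanish at $\eta$, hence vanish by purity, and $\mathfrak m$ would be principal. So the first map in the exact sequence
\[
\Hom_R(\mathfrak m,R)\to\Hom_R(\mathfrak m,k)\to\Ext^1_R(\mathfrak m,\mathfrak m)
\]
is zero, and $\dim\Ext^1_R(\mathfrak m,\mathfrak m)\ge2$. By the definition of the index, $\chi(\ShEnd(F))=1-g+b$, so $h^1(\ShEnd(F))\ge g-b$. The local-to-global sequence now gives
\[
\dim\Ext^1_X(F,F)=h^1(\ShEnd(F))+h^0(\ShExt^1_X(F,F))\ge(g-b)+2b>g. \qedhere
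\]
\end{proof}

\end{document}
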